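# A short proof of the Faber–Petsche theorem on totally $T$-adic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faber and Petsche proved that the least height of a nonconstant totally $T$-adic function over $\mathbb F_q(T)$ is $1/(q+1)$. We prove the bound and its sharpness in one paragraph each, using only the lemmas of Gauss and Hensel. As a supplement, we answer one of their questions: the minimum is attained infinitely often if $q\ge3$, and exactly six times if $q=2$.

## 1. Introduction

Let $q$ be a prime power, and put
$$\mathcal O=\mathbb F_q[[T]],\qquad K=\mathbb F_q((T)),\qquad \mathbb P=\mathbb F_q\cup\{\infty\}.$$
We work in a fixed algebraic closure of $K$. Let $\alpha$ be algebraic over $\mathbb F_q(T)$. Its *minimal polynomial* is the irreducible $f\in\mathbb F_q[T][x]$ with $f(\alpha)=0$, which is unique up to a factor in $\mathbb F_q^\times$. The roots of $f$ are the *conjugates* of $\alpha$. As in [FP, §2.1], the *height* of $\alpha$ is defined by
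$$h(\alpha)=\frac{\deg_T f}{\deg_x f}.$$
We call $\alpha$ *constant* if it is algebraic over $\mathbb F_q$, and *totally $T$-adic* if $f$ splits into linear factors over $K$. The main theorem of Faber and Petsche is the following.

**Theorem 1** ([FP, Theorem A]). *Every nonconstant totally $T$-adic $\alpha$ satisfies $h(\alpha)\ge 1/(q+1)$. Moreover, there is a totally $T$-adic $\alpha$ of degree $q+1$ over $\mathbb F_q(T)$ and of height $1/(q+1)$.*

### Previous proofs

The only earlier proofs I know are those in [FP], which proves the inequality in two ways.

- The geometric proof counts rational points on the smooth proper model of the curve $f=0$. It is brief once its prerequisites are in place. These are the smooth model, the separability of $\alpha$ (proved in [FP, §2.2]), the correspondence between roots in $K$ and rational points above $T=0$, and the bound on the fibres of a morphism.
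- The analytic proof adapts an argument of Petsche and Pottmeyer for totally $p$-adic numbers [P1]. It writes the height as a sum over all places and uses its behaviour under sums and powers. It then combines three estimates, for conjugates of positive, zero and negative valuation.

Sharpness is proved in [FP, §4] with separate examples for odd and even $q$, each depending on a suitably chosen constant. Splitting is checked with a Newton polygon and Hensel's lemma. Irreducibility comes from an averaging lemma, which rests on the inequality and an analysis of its equality case.

### What is new

Section 2 proves all of Theorem 1 directly from the definition of the height. Like the earlier proofs, it exploits the fact that a conjugate has only $q+1$ possible residues. Here that fact becomes a single divisibility in $\mathbb F_q[T]$, and one polynomial, visibly irreducible, gives sharpness for every $q$. The proof needs no curves, separability, product formula, height identities or Newton polygons. Comparing the size of an auxiliary quantity with its divisibility is a classical strategy for height bounds; see, for example, [DM].

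Section 3 is not needed for Theorem 1. It uses the same elementary tools to determine how often the minimum is attained, a question left open in [FP] for every $q$.

## 2. Proof of Theorem 1

We use two textbook facts.

- **Gauss's lemma.** If a polynomial over a unique factorization domain $R$ factors over the fraction field of $R$, then the factors can be rescaled to give a factorization in $R[x]$.
- **Hensel's lemma.** If $p\in\mathcal O[x]$, not necessarily monic, and $u\in\mathbb F_q$ is a simple root of $p \bmod T$, then $p$ has a root in $u+T\mathcal O$.

For a nonzero polynomial $p$ in $x$, write $p(\infty)$ for its leading coefficient. Then $p\mapsto p(u)$ is multiplicative for every $u\in\mathbb P$.

**The inequality.** Let the minimal polynomial $f$ of $\alpha$ have degree $d$ in $x$ and degree $n$ in $T$. By Gauss's lemma, $f$ is a product of $d$ linear factors in $\mathcal O[x]$. Each factor $\ell=ax+b$ satisfies $T\mid\ell(u)$ for some $u\in\mathbb P$: take $u=\infty$ if $T\mid a$, and $u=-b/a \bmod T$ otherwise. Therefore
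$$T^d\ \Big|\ \prod_{u\in\mathbb P}f(u).\tag{1}$$
Each $f(u)$ is a polynomial in $T$ of degree at most $n$, and it is nonzero because $f$ is irreducible and $\alpha\notin\mathbb F_q$. Hence $d\le(q+1)n$, that is, $h(\alpha)\ge1/(q+1)$.

**Sharpness.** Put $s=x^q-x$ and
$$f=T(1+xs)-s.\tag{2}$$
As a polynomial in $T$, this is linear with coprime coefficients. So it is irreducible in $\mathbb F_q[T,x]$, and by Gauss's lemma it is irreducible over $\mathbb F_q(T)$. Its roots therefore have degree $q+1$ and height $1/(q+1)$. Modulo $T$ it equals $x-x^q$, so Hensel's lemma gives $q$ distinct roots in $\mathcal O$. The remaining factor is linear, so $f$ splits over $K$. ∎

## 3. Supplement: how often the minimum is attained

Define the *residue* of $\beta\in K$ to be $\beta\bmod T$ if $\beta\in\mathcal O$, and $\infty$ otherwise. For a nonempty set $S\subseteq\mathbb P$, let $\mathcal T(S)$ be the set of totally $T$-adic functions whose conjugates all have residues in $S$. The choices $S=\mathbb P$, $\mathbb F_q$ and $\mathbb F_q^\times$ give, respectively, the totally $T$-adic functions, integers and units of [FP]. Every constant in $\mathcal T(S)$ lies in $\mathbb F_q$, since $\mathbb F_q$ is algebraically closed in $K$.

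**Theorem 2.** *Let $S\subseteq\mathbb P$ have $m\ge1$ elements.*

*(a) The least height of a nonconstant element of $\mathcal T(S)$ is $1/m$.*

*(b) If $q\ge3$, then infinitely many elements of $\mathcal T(S)$ have height $1/m$.*

*(c) If $q=2$, then exactly $2m$ elements of $\mathcal T(S)$ have height $1/m$. Every other nonconstant element has height at least $6/(5m)$, and infinitely many have height $3/(2m)$.*

For integers and units, part (a) is [FP, Theorem D]. Parts (b) and (c) are new to my knowledge. They sharpen Theorems C and E of [FP], which bound the limit inferior of the height. For example, for all totally $T$-adic functions, [FP] proves
$$\frac1{q+1}\le\liminf h\le\frac1{q-1},$$
whereas Theorem 2 gives
$$\liminf h=\frac1{q+1}\quad(q\ge3),\qquad\quad \frac25\le\liminf h\le\frac12\quad(q=2).$$
The exact value for $q=2$ is not determined here.

For $q=2$, Faber and Petsche found six functions of height $1/3$, all of degree $3$, and excluded degrees $6$, $9$ and $12$ by computation [FP, §6]. Part (c) shows that their list is complete.

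### 3.1. The lower bound in (a)

Let $\ell=ax+b\in\mathcal O[x]$ be one of the linear factors in Section 2, and let its root $\beta$ have residue $u\in S$. If $u\ne\infty$, then $\ell(u)=a(u-\beta)\in T\mathcal O$. If $u=\infty$, then $b/a\notin\mathcal O$, so $\ell(u)=a\in T\mathcal O$. Thus (1) holds with the product restricted to $S$, and $d\le mn$.

### 3.2. Reduction to $S=\{\infty\}$

Put $t=1/T$ and $Z=\mathcal T(\{\infty\})$. The set $Z$ contains no constants.

If $\alpha$ is nonconstant, Gauss's lemma shows that its minimal polynomial, read as a polynomial in $T$, is also irreducible over $\mathbb F_q(x)\cong\mathbb F_q(\alpha)$. Hence
$$h(\alpha)=\frac{[L:\mathbb F_q(\alpha)]}{[L:\mathbb F_q(T)]}\tag{3}$$
for $L=\mathbb F_q(T,\alpha)$, and so for every finite extension $L$ of that field. Since $\mathbb F_q(t)=\mathbb F_q(T)$, we may also compute the height as $\deg_tF/\deg_xF$, where $F\in\mathbb F_q[t][x]$ is irreducible and $F(\alpha)=0$.

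Now set
$$s(x)=\prod_{u\in S\setminus\{\infty\}}(x-u),\qquad \rho(x)=\varepsilon x+\frac1{s(x)},$$
where $\varepsilon=1$ if $\infty\in S$ and $\varepsilon=0$ otherwise. The rational function $\rho$ has degree $m$, and its poles are the points of $S$. For $S=\mathbb P$, the roots of (2) are the solutions of $\rho(x)=t$. Faber and Vermeulen [FV] use pullback by such a map to construct curves with many rational points.

**Lemma 3.** *The function $\rho$ maps the nonconstant elements of $\mathcal T(S)$ onto $Z$. This map is exactly $m$-to-one and multiplies heights by $m$.*

*Proof.* For nonconstant $\alpha$ we have $[\mathbb F_q(\alpha):\mathbb F_q(\rho(\alpha))]=\deg\rho=m$. So (3) gives $h(\rho(\alpha))=m\,h(\alpha)$.

If $\beta\in K\setminus\mathbb F_q$ has residue in $S$, then exactly one of $\varepsilon\beta$ and $1/s(\beta)$ lies outside $\mathcal O$. Hence $\rho(\beta)\in K\setminus\mathcal O$. Every conjugate of $\rho(\alpha)$ is the image of a conjugate of $\alpha$, so $\rho$ maps the nonconstant elements of $\mathcal T(S)$ into $Z$.

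Conversely, let $z\in K\setminus\mathcal O$. The solutions of $\rho(x)=z$ are the roots of
$$p=s-z^{-1}(1+\varepsilon xs)\in\mathcal O[x].$$
This polynomial has degree $m$ and is congruent to $s$ modulo $T$. Hensel's lemma gives one root with each residue in $S\setminus\{\infty\}$. If $\infty\in S$, there is one more root, necessarily in $K$. It lies outside $\mathcal O$, for otherwise $p$ would be $-z^{-1}$ times a monic polynomial over $\mathcal O$, and so would vanish modulo $T$.

Thus $\rho(x)=z$ has exactly $m$ solutions, all in $K$, with one for each residue in $S$. If $z\in Z$, apply this to every conjugate of $z$. It follows that all $m$ preimages of $z$ lie in $\mathcal T(S)$. They are nonconstant because $z$ is. ∎

The element $t\in Z$ has height $1$, so Lemma 3 completes the proof of (a). It also reduces (b) and (c) to the two propositions below.

In what follows, $\deg$ denotes $-\operatorname{ord}_T$ on $K$. This extends the degree on $\mathbb F_q[t]$, and $\mathcal O=\{w\in K:\deg w\le0\}$.

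### 3.3. An infinite family

We use backward iteration, as in [S1], [PS] and [FP], but with a different map.

**Proposition 4.** *The set $Z$ contains infinitely many elements of height $1$ if $q\ge3$, and infinitely many of height $3/2$ if $q=2$.*

*Proof.* If $q\ge3$, choose $c\in\mathbb F_q\setminus\{0,1\}$ and put $b=ct$. If $q=2$, put $b=t^2$. Let
$$\varphi(x)=(x-t)(x-b),\qquad F_j(x)=\varphi^j(x)-t\quad(j\ge1),$$
where $\varphi^j$ is the $j$-th iterate.

*Splitting.* Let $w\in b\mathcal O$. With $x=bv$, the equation $\varphi(x)=w$ becomes
$$(v-t/b)(v-1)=w/b^2.$$
The right side lies in $T\mathcal O$, and $t/b\in\mathcal O$ has residue different from $1$. By Hensel's lemma, both solutions $x$ lie in $b\mathcal O$. Neither lies in $\mathcal O$, since $x\in\mathcal O$ would give $\deg\varphi(x)=1+\deg b>\deg w$. Starting from $w=t\in b\mathcal O$, induction shows that all roots of $F_j$ lie in $b\mathcal O\setminus\mathcal O$. They therefore belong to $Z$.

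*Irreducibility.* The polynomial $F_j$ is monic and congruent to $x^{2^j}$ modulo $t$. Since $\varphi$ maps $t\mathbb F_q[t]$ into $t^2\mathbb F_q[t]$, we have $F_j(0)\equiv-t\pmod{t^2}$. So $F_j$ is irreducible by Eisenstein's criterion.

*Height.* We have $\deg_t\varphi=1+\deg b$, which exceeds both $\deg t$ and $\deg b$. The identity $\varphi^{j+1}=(\varphi^j-t)(\varphi^j-b)$ then gives $\deg_tF_j=2^{j-1}(1+\deg b)$.

Thus the roots of $F_j$ have degree $2^j$ and height $(1+\deg b)/2$. This equals $1$ for $q\ge3$ and $3/2$ for $q=2$. ∎

### 3.4. A gap for $q=2$

As in Section 2, we evaluate the minimal polynomial. The estimate is an instance of the auxiliary function method of [S2]. Pottmeyer [P2] recently used auxiliary polynomials to prove an analogous gap for totally $2$-adic algebraic integers.

**Proposition 5.** *Let $q=2$. The elements $t$ and $t+1$ of $Z$ have height $1$, and every other $z\in Z$ has $h(z)\ge6/5$.*

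*Proof.* The first assertion is clear. Let $z\in Z\setminus\{t,t+1\}$, and write its irreducible polynomial in $\mathbb F_2[t][x]$ as
$$F(x)=A\prod_{i=1}^d(x-z_i),\qquad A\in\mathbb F_2[t],\quad z_i\in K.$$
Put $k_i=\deg z_i\ge1$. We claim that
$$\deg\big((t-z_i)(t+1-z_i)\big)\le5k_i-6.\tag{4}$$
If $k_i=1$, then $z_i$ lies in $t+T\mathcal O$ or in $t+1+T\mathcal O$, because its coefficients lie in $\mathbb F_2$. One factor in (4) then has degree $0$ and the other has degree at most $-1$. If $k_i\ge2$, the left side of (4) is $2k_i\le5k_i-6$. This proves the claim.

Since $F$ is irreducible and $z\ne t,t+1$, the product $F(t)F(t+1)$ is a nonzero element of $\mathbb F_2[t]$. Using (4) and $\deg F(0)=\deg A+\sum_i k_i$, we get
$$
\begin{aligned}
0\le\deg\big(F(t)F(t+1)\big)&\le2\deg A+5\sum_ik_i-6d\\
&\le5\deg F(0)-6d\\
&\le5\deg_tF-6d.
\end{aligned}
$$
Hence $h(z)=(\deg_tF)/d\ge6/5$. ∎

By Lemma 3, Proposition 4 gives Theorem 2(b), and Propositions 4 and 5 together give Theorem 2(c). ∎

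## References

[DM] A. Dubickas and M. J. Mossinghoff, *Auxiliary polynomials for some problems regarding Mahler's measure*, Acta Arith. 119 (2005), 65–79.

[FP] X. Faber and C. Petsche, *Totally $T$-adic functions of small height*, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 31 (2020), no. 4; arXiv:2003.05205. Section numbers refer to the arXiv version.

[FV] X. Faber and F. Vermeulen, *On abelian covers of the projective line with fixed gonality and many rational points*, Int. J. Number Theory (2022); arXiv:2202.12969.

[PS] C. Petsche and E. Stacy, *A dynamical construction of small totally $p$-adic algebraic numbers*, J. Number Theory 202 (2019), 27–36.

[P1] L. Pottmeyer, *Small totally $p$-adic algebraic numbers*, Int. J. Number Theory 14 (2018); arXiv:1802.05923.

[P2] L. Pottmeyer, *Weighted error terms in lower bounds for totally $p$-adic integers*, preprint (2026), arXiv:2611.40795.

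[S1] C. J. Smyth, *On the measure of totally real algebraic integers*, J. Austral. Math. Soc. Ser. A 30 (1980), 137–149.

[S2] C. J. Smyth, *On the measure of totally real algebraic integers. II*, Math. Comp. 37 (1981), 205–208.
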